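\documentclass{amsart}

\title[Dense Stable Manifolds]{Dense Stable Manifolds in $\mathbb{C}^k$ by Shears and Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{abstract}
We give an elementary and self-contained proof of the theorem of Peters,
Vivas and Wold that dense stable manifolds are generic among volume
preserving automorphisms of $\CC^k$. The main step is to show that an
open set of bounded orbits cannot survive all small perturbations. We do
this by averaging differential forms built from eigenfunctions. The proof
uses no Lie groups, no polynomial hulls and no Anders\'en--Lempert
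approximation.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge 2$, and let $f$ be a holomorphic automorphism of $\CC^k$ that is
\emph{volume preserving}, meaning that $\det \dd f\equiv 1$. A fixed point
$p$ is \emph{hyperbolic} when the spectrum of $\dd f(p)$ avoids the unit
circle, and the points whose orbits tend to $p$ then form its
\emph{stable manifold}. Since the eigenvalues have product $1$, this
manifold has positive dimension and positive codimension. In this paper
we give a simple proof that it is nevertheless dense for generic $f$.

Peters, Vivas and Wold \cite{pvw} showed that a generic $f$ has at least
one dense stable manifold. Arosio and L\'arusson \cite{al1}, using a
correction supplied by those authors, extended this to Stein manifolds
with the volume density property for an exact volume form. In \cite{al3}
they dropped the exactness, and showed that generically even the
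transverse homoclinic points of each saddle are dense.

The density of stable manifolds comes down to three questions about
arbitrarily small perturbations of $f$:

\noindent (a) Can some orbit that starts in a given open set be made to
leave a given ball?

\noindent (b) Can such an orbit be redirected onto a given stable manifold?

\noindent (c) Can a hyperbolic fixed point be created?

The difficulty lies in Question (a). All earlier proofs that we know of
quote or generalize the answer of Forn{\ae}ss and Sibony
\cite[Theorem 3.1]{fs}, which is worked out in detail in
\cite[Section 3]{al1}. There one shows that the iterates generate a
compact abelian Lie group, excludes periodic points, proves that the group
orbits are totally real, finds an orbit that is polynomially convex, and
bounds its dimension. A cohomological argument then allows one to
approximate an infinitesimal generator near this orbit by global
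divergence free vector fields. Questions (b) and (c) are answered with the
volume preserving Anders\'en--Lempert theorem of Forstneri\v{c} and Rosay
\cite{fr}.

We will answer the three questions without these tools, and so obtain the
main theorem of \cite{pvw} in the following form.

\begin{theorem}\label{dense}
For $k\ge2$, the group of volume preserving automorphisms of $\CC^k$, with
the compact-open topology, contains a dense $G_\delta$-set $\mathcal{V}$
with the following property. Every $f\in\mathcal{V}$ has a hyperbolic
fixed point, and the stable manifold of each hyperbolic fixed point of $f$
is dense in $\CC^k$.
\end{theorem}

That the conclusion holds for each hyperbolic fixed point is already known
from \cite[Theorem 2]{al3}. Our contribution is the proof. It uses the
Cauchy estimates, Runge's theorem for two discs in $\CC$, the spectral
theorem for compact operators, the implicit function theorem and Baire's
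theorem.

For Question (a) we keep two known ideas. One is the Cauchy estimate in
the perturbation parameter, due to Forn{\ae}ss and Sibony (see also
\cite[Lemma 2]{al2}). The other is Anders\'en's observation \cite{an}
that polynomial divergence free vector fields are sums of shear fields.
Together they show that, if the answer were negative, every exact
polynomial $(k-1)$-form would have time average zero. The new step is to
deduce, by testing on eigenfunctions of $u\mapsto u\circ f$, that the
volume form has time average zero as well. This is absurd, since that
form is invariant.

For Questions (b) and (c) we follow the plan of \cite{pvw}. We will see
that two shears are enough to carry it out.

Section 2 fixes the notation and settles Question (a). In Section 3 we
treat the other two questions and prove Theorem \ref{dense}.

\section{Open Sets of Bounded Orbits}

We write $\Aut_1(\CC^k)$ for the group in Theorem \ref{dense},
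$\|\cdot\|_K$ for the supremum norm on a set $K$, and
$\omega=\dd z_1\wedge\cdots\wedge \dd z_k$. The contraction of $\omega$
with a vector $v$ is $\iota_v\omega$. A \emph{shear} is a map
$$
z\mapsto z+h(\ell(z))\,v,
$$
where $h$ is a polynomial in one variable, $\ell$ is a linear form and
$\ell(v)=0$. Shears belong to $\Aut_1(\CC^k)$: replacing $h$ by $-h$
gives the inverse, and the Jacobian determinant is
$1+h'(\ell(z))\ell(v)=1$.

The following lemma provides the eigenfunctions. Its proof uses the
classical device, familiar from the Peter--Weyl theorem, of finding a
compact operator that commutes with a given unitary one.

\begin{lemma}\label{eigen}
Let $f\in\Aut_1(\CC^k)$, and let $\Omega$ be a non-empty bounded open set
with $f(\Omega)\subset\Omega$. Let $H$ be the closure of the holomorphic
polynomials in $L^2(\Omega)$. Then $Tu=u\circ f$ is a unitary operator on
$H$, and its eigenfunctions span a dense subspace.
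\end{lemma}

\begin{proof}
The elements of $H$ are holomorphic on $\Omega$, point evaluations are
continuous, and $H$ contains all entire functions. As $f(\Omega)$ has full
measure in $\Omega$, composition with $f$ preserves integrals over
$\Omega$. It also maps the space of entire functions onto itself, so $T$
is unitary on $H$.

Let $\{e_m\}$ be an orthonormal basis of $H$, and for $z\in\Omega$ put
$$
\kappa(z)=\sum_m|e_m(z)|^2=\sup\{|u(z)|^2 \mid u\in H,\ \|u\|\le1\}.
$$
Then $1/\Vol(\Omega)\le\kappa<\infty$, and $\kappa\circ f=\kappa$ because
$T$ is unitary. Hence
$$
\langle Qu,w\rangle=\int_\Omega \frac{u\overline{w}}{\kappa}
$$
defines a bounded, positive, injective operator $Q$ on $H$ with
$T^*QT=Q$, that is, $QT=TQ$. Its trace
$\sum_m\langle Qe_m,e_m\rangle=\Vol(\Omega)$ is finite, so $Q$ is compact.
Therefore $H$ is the orthogonal sum of the eigenspaces of $Q$, and these
are finite dimensional. On each of them $T$ acts as a unitary matrix,
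which can be diagonalized.
\end{proof}

We can now answer Question (a). By Baire's theorem the statement is
equivalent to \cite[Theorem 3.1]{fs}.

\begin{theorem}\label{escape}
Let $\mathcal{W}\subset\Aut_1(\CC^k)$ and $U\subset\CC^k$ be non-empty
open sets, and let $K\subset\CC^k$ be compact. Then there are
$f\in\mathcal{W}$, $q\in U$ and $n\ge0$ such that $f^n(q)\notin K$.
\end{theorem}

\begin{proof}
We may take $U$ to be a ball. Suppose that $g^n(U)\subset K$ for all
$g\in\mathcal{W}$ and $n\ge0$. Fix $f\in\mathcal{W}$, and apply Lemma
\ref{eigen} to $\Omega=\bigcup_{n\ge0}f^n(U)$. For a holomorphic form
$\eta$ on $\Omega$ consider the averages
$$
M_n\eta=\frac1n\sum_{j=0}^{n-1}(f^j)^*\eta .
$$
Convergence of forms will mean pointwise convergence on $U$. For
$u=(u_1,\ldots,u_k)\in H^k$ define
$$
\beta(u)=\dd(u_1u_2)\wedge \dd u_3\wedge\cdots\wedge \dd u_k,
\qquad
\gamma(u)=\dd u_1\wedge\cdots\wedge \dd u_k ,
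$$
where $\beta(u)=\dd(u_1u_2)$ if $k=2$. These forms are related by
\begin{equation}\label{identity}
\dd u_1\wedge\beta(u)=u_1\,\gamma(u).
\end{equation}

Pulling back either form by $f^j$ replaces each $u_i$ by $T^ju_i$, which
has the same norm. The value and the derivative of a holomorphic function
at a point $z\in U$ are bounded by a constant times its $L^2$-norm. So the
multilinear maps $u\mapsto M_n\beta(u)(z)$ and $u\mapsto M_n\gamma(u)(z)$
have norms bounded independently of $n$. To show that one of these
sequences tends to $0$ for all $u\in H^k$, it is therefore enough to take
the $u_i$ from a set whose span is dense in $H$.

\medskip
\noindent\emph{Step 1: $M_n\beta(u)\to0$ for all $u\in H^k$.}
We take the $u_i$ to be polynomials. Then $\beta(u)$ is the differential
of the polynomial form $u_1u_2\,\dd u_3\wedge\cdots\wedge \dd u_k$. By
polarization every polynomial is a linear combination of powers of linear
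forms. So it suffices to show that $M_n\eta\to0$ for
$$
\eta=\ell^m\,\dd\ell\wedge \dd z_I,
$$
where $\ell$ is a linear form, $m\ge0$, and $\dd z_I$ is a wedge product
of $k-2$ of the $\dd z_i$.

Define $v\in\CC^k$ by $\iota_v\omega=\dd\ell\wedge \dd z_I$. Then
$\ell(v)\,\omega=\dd\ell\wedge\iota_v\omega=0$, so $\ell(v)=0$. With
$X(z)=\ell(z)^mv$ we have $\eta=\iota_X\omega$, and $z\mapsto z+tX(z)$ is
a shear for each $t\in\CC$. Thus there is a $\delta>0$ such that
$f_t(z)=f(z+tX(z))$ belongs to $\mathcal{W}$ for $|t|<\delta$. The chain
rule gives
$$
Y_n(z):=\frac{\partial}{\partial t}\Big|_{t=0}f_t^n(z)
=\sum_{j=0}^{n-1}\dd f^{n-j}(f^j(z))\,X(f^j(z)).
$$
Since $\dd f^n(z)=\dd f^{n-j}(f^j(z))\,\dd f^j(z)$ and
$\det \dd f^{n-j}=1$, we get for all vectors $w_2,\ldots,w_k$ that
\begin{equation}\label{variation}
\omega\big(Y_n(z),\dd f^n(z)w_2,\ldots,\dd f^n(z)w_k\big)
=n\,(M_n\eta)_z(w_2,\ldots,w_k).
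\end{equation}
The holomorphic maps $(t,z)\mapsto f_t^n(z)$ send $\{|t|<\delta\}\times U$
into $K$. By the Cauchy estimates, $Y_n(z)$ and $\dd f^n(z)$ are bounded
in $n$ for each $z\in U$. So the left side of \eqref{variation} is
bounded, and $M_n\eta\to0$.

\medskip
\noindent\emph{Step 2: $M_n\gamma(u)\to0$ for all $u\in H^k$.}
This time we take the $u_i$ to be eigenfunctions, $Tu_i=\lambda_iu_i$, as
Lemma \ref{eigen} allows. With $\lambda=\lambda_1\cdots\lambda_k$ and
$c_n=\frac1n\sum_{j=0}^{n-1}\lambda^j$ we have
$$
M_n\beta(u)=c_n\,\beta(u),\qquad M_n\gamma(u)=c_n\,\gamma(u).
$$
If $\gamma(u)\equiv0$ on $U$ there is nothing to prove. Otherwise
$u_1\gamma(u)\not\equiv0$ on the ball $U$, so $\beta(u)\not\equiv0$ on $U$
by \eqref{identity}. Step 1 then forces $c_n\to0$, and hence
$M_n\gamma(u)\to0$.

\medskip
Now apply Step 2 to $u=(z_1,\ldots,z_k)$. It gives $M_n\omega\to0$,
whereas $M_n\omega=\omega$ for every $n$. This contradiction proves the
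theorem.
\end{proof}

\section{Density of Stable Manifolds}

Let $F$ be a holomorphic map from an open set $O\subset\CC^k$ to $\CC^k$,
with a hyperbolic fixed point $p$. We write $\Sigma^F(p)$ for the set of
points whose forward orbits stay in $O$ and converge to $p$. We need two
standard consequences of the stable manifold theorem. For completeness we
prove them, by the method of Perron and Irwin \cite{ir}.

\begin{lemma}\label{stable}
Let $F$ and $p$ be as above, with $F$ locally biholomorphic.

\noindent (a) Let $x\in\Sigma^F(p)$, and let $g_j\in\Aut_1(\CC^k)$
converge to $F$ locally uniformly on $O$. Then for large $j$ there are
hyperbolic fixed points $p_j$ of $g_j$ and points
$x_j\in\Sigma^{g_j}(p_j)$ such that $p_j\to p$ and $x_j\to x$.

\noindent (b) If $O=\CC^k$ and $F\in\Aut_1(\CC^k)$, then $\Sigma^F(p)$ is
unbounded.
\end{lemma}

\begin{proof}
Take $p=0$, put $A=\dd F(0)$, and write $z=z^s+z^u$ according to the
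splitting $\CC^k=E^s\oplus E^u$ into the contracting and expanding
subspaces of $A$. In the Banach space $\mathcal{C}$ of convergent
sequences $y=(y_n)_{n\ge0}$ in $\CC^k$, consider the equations
$$
y_0^s=\zeta,\qquad y_{n+1}-g(y_n)=0\quad(n\ge0).
$$
The parameters are $\zeta\in E^s$ and a bounded holomorphic map $g$ on a
fixed small ball around $0$. For $(\zeta,g)=(0,F)$ we have the solution
$y=0$. For every $\zeta\in E^s$ and $w\in\mathcal{C}$, the linearized
equations $y_0^s=\zeta$, $y_{n+1}-Ay_n=w_n$ have exactly one solution in
$\mathcal{C}$, namely
$$
y_n=A^n\zeta+\sum_{0\le i<n}A^{n-1-i}w_i^s-\sum_{i\ge n}A^{n-1-i}w_i^u .
$$
So for $(\zeta,g)$ near $(0,F)$ the implicit function theorem gives a
unique small solution $y(\zeta,g)$, which is holomorphic in $(\zeta,g)$.

(a) Fix a large $N$ and let $\zeta=F^N(x)^s$. By uniqueness,
$y(\zeta,F)$ is the $F$-orbit of $F^N(x)$. The $g_j$-orbits
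$y(\zeta,g_j)$ tend to it in $\mathcal{C}$. Their limits $p_j$ are fixed
points of $g_j$ that tend to $0$, and are therefore hyperbolic for large
$j$. Near $x$ the maps $g_j^N$ converge uniformly to the biholomorphism
$F^N$, and $y_0(\zeta,g_j)\to F^N(x)$. Hence
$y_0(\zeta,g_j)=g_j^N(x_j)$ for some points $x_j\to x$.

(b) The map $\psi(\zeta)=y_0(\zeta,F)=\zeta+O(\|\zeta\|^2)$ sends a ball
in $E^s\ne\{0\}$ into $\Sigma^F(0)$, and so does each $F^{-n}\circ\psi$.
The derivatives $A^{-n}|_{E^s}$ of these maps at $0$ are unbounded in $n$.
By the Cauchy estimates $\Sigma^F(0)$ is unbounded.
\end{proof}

The next lemma, a shear construction of the kind used by Rosay and Rudin
\cite{rr}, takes the place of the Anders\'en--Lempert theorem.

\begin{lemma}\label{shears}
Let $K\subset\CC^k$ be a closed ball and let $a,b\notin K$. Then there are
$\phi_j\in\Aut_1(\CC^k)$ such that $\phi_j(z)\to z$ uniformly near $K$ and
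$\phi_j(z)\to z+b-a$ uniformly near $a$.
\end{lemma}

\begin{proof}
Suppose first that $\ell(a)=\ell(b)\notin\ell(K)$ for some linear form
$\ell$. By Runge's theorem there are polynomials $h_j$ that tend uniformly
to $0$ near the disc $\ell(K)$ and to $1$ near the point $\ell(a)$. The
shears $\phi_j(z)=z+h_j(\ell(z))(b-a)$ are then as required.

In general, the linear forms $\ell$ with $\ell(a)\notin\ell(K)$ make up a
non-empty open set, and the same is true for $b$. As $k\ge2$, we can
choose linearly independent forms $\ell_1,\ell_2$ with
$\ell_1(a)\notin\ell_1(K)$ and $\ell_2(b)\notin\ell_2(K)$. Pick a point
$c$ with $\ell_1(c)=\ell_1(a)$ and $\ell_2(c)=\ell_2(b)$. Apply the first
case to the pairs $a,c$ and $c,b$, and compose.
\end{proof}

For non-empty open sets $D,U\subset\CC^k$, let $\mathcal{F}(D)$ be the set
of $f\in\Aut_1(\CC^k)$ that have a hyperbolic fixed point in $D$. Let
$\mathcal{F}(D,U)$ consist of those $f$ for which the stable manifold of
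some such point meets $U$. Both sets are open by Lemma \ref{stable}(a).
The following two propositions answer Questions (b) and (c).

\begin{proposition}\label{connect}
For any open balls $D$ and $U$, the set $\mathcal{F}(D,U)$ is dense in
$\mathcal{F}(D)$.
\end{proposition}

\begin{proof}
Every non-empty open subset of $\mathcal{F}(D)$ contains a set
$$
\mathcal{W}=\{g\in\Aut_1(\CC^k)\mid\|g-f_0\|_K<\epsilon\},
$$
where $f_0\in\Aut_1(\CC^k)$, $\epsilon>0$ and $K\supset D$ is a closed
ball. By Theorem \ref{escape} there are $f\in\mathcal{W}$ and $q\in U$
such that the forward orbit of $q$ does not stay in $K$. Let $a=f^N(q)$,
$N\ge0$, be its first point outside $K$.

Let $p\in D$ be a hyperbolic fixed point of $f$. By Lemma
\ref{stable}(b) some orbit that converges to $p$ starts outside $K$. Since
$p$ is an interior point of $K$, this orbit has a last point $b$ outside
$K$.

Take $\phi_j$ from Lemma \ref{shears} and put $g_j=f\circ\phi_j$. On a
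neighborhood of $K\cup\{a\}$ the maps $g_j$ converge uniformly to the
locally biholomorphic map $F$ given by $F(z)=f(z)$ near $K$ and
$F(z)=f(z+b-a)$ near $a$. The $F$-orbit of $q$ is
$$
q,\ f(q),\ \ldots,\ f^N(q)=a,\ f(b),\ f^2(b),\ \ldots
$$
It stays in $K\cup\{a\}$ and converges to $p$. By Lemma \ref{stable}(a) we
have $g_j\in\mathcal{F}(D,U)$ for large $j$. Also $g_j\in\mathcal{W}$ for
large $j$, because $\|g_j-f\|_K\to0$.
\end{proof}

\begin{proposition}\label{fixed}
The set $\mathcal{F}(\CC^k)$ is dense in $\Aut_1(\CC^k)$.
\end{proposition}

\begin{proof}
Let $f\in\Aut_1(\CC^k)$ and let $K$ be a closed ball. Choose
$a\notin K\cup f(K)$ and put $b=f^{-1}(a)\notin K$. In a basis in which
$\dd f(b)$ is triangular, let $L=\mathrm{diag}(r,\ldots,r,r^{1-k})$. For
all $r>1$ close enough to $1$, the matrix $L\,\dd f(b)$ has no eigenvalue
of modulus $1$. Replacing $f$ by the nearby map $z\mapsto a+L(f(z)-a)$, we
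may assume that $\dd f(b)$ itself has none.

With $\phi_j$ from Lemma \ref{shears}, the maps $f\circ\phi_j$ converge to
$f$ uniformly on $K$. Near $a$ they converge to $z\mapsto f(z+b-a)$, which
has a hyperbolic fixed point at $a$. By Lemma \ref{stable}(a) they lie in
$\mathcal{F}(\CC^k)$ for large $j$.
\end{proof}

Recall that Baire's theorem applies to $\Aut_1(\CC^k)$. Indeed, if $\rho$
is a complete metric for locally uniform convergence of entire maps, then
$\rho(f,g)+\rho(f^{-1},g^{-1})$ is a complete metric that induces the
topology of $\Aut_1(\CC^k)$.

\begin{proof}[Proof of Theorem \ref{dense}]
Let $D$ and $U$ run through a countable basis of open balls of $\CC^k$,
and define
$$
\mathcal{V}=\mathcal{F}(\CC^k)\cap\bigcap_{D,U}
\Big(\mathcal{F}(D,U)\cup
\big(\Aut_1(\CC^k)\setminus\overline{\mathcal{F}(D)}\big)\Big).
$$
By Propositions \ref{connect} and \ref{fixed} this is a countable
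intersection of dense open sets, hence a dense $G_\delta$-set. Every
$f\in\mathcal{V}$ has a hyperbolic fixed point. Let $p$ be any one of
them. As $\dd f(p)-\mathrm{Id}$ is invertible, some ball $D$ of the basis
contains $p$ and no other fixed point of $f$. Then $f\in\mathcal{F}(D)$,
so $f\in\mathcal{F}(D,U)$ for every $U$. Thus $\Sigma^f(p)$ meets every
ball of the basis, and is dense in $\CC^k$.
\end{proof}

\begin{remark}
Theorem \ref{dense} also holds if volume preserving is taken to mean that
Lebesgue measure is preserved. Then $\det \dd f$ is a constant $\sigma$
with $|\sigma|=1$, and in the proof of Theorem \ref{escape} one uses the
averages $M_n\eta=\frac1n\sum_{j=0}^{n-1}\sigma^{-j}(f^j)^*\eta$. The
right side of \eqref{variation} acquires the factor $\sigma^n$, and
$\lambda$ is replaced by $\lambda/\sigma$ in the definition of $c_n$.
Everything else is unchanged.
\end{remark}

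\end{document}
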